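# $A_N$ singularities, singular fibres and monodromy of the Tavis–Cummings system with any number of spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efstathiou, Gutierrez-Guillen, Mardešić and Sugny found an $A_2$ singularity in a two-spin Tavis–Cummings system. They conjectured that the $N$-spin system has an $A_N$ singularity for suitable parameters. We prove this for every $N$, with an explicit normal form that reduces to theirs when $N=2$. For arbitrary parameters, we also determine the homeomorphism type of every fibre, an analytic normal form at every point over the interior of the image, and the Hamiltonian monodromy. Near an $A_N$ fibre, the monodromy group is the full image of the integral Burau representation of the braid group $B_{N+1}$.

## 1. Introduction

### 1.1 The system

Let $N\ge1$, $n=N+1$ and $M=(S^2)^N\times\mathbb R^2$, with unit spins $s_j$ and oscillator coordinates $(q,p)$. The parameters are distinct reals $\delta_1,\dots,\delta_N$, a real $\omega$, and $g>0$. Put $e_3=(0,0,1)$ and $b=\sqrt2\,g\,(q,-p,0)$. The Tavis–Cummings Hamiltonian is $\sum H_j+\omega K$, where

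$$
H_j=(\delta_j-\omega)\,s_j\cdot e_3+b\cdot s_j+2g^2\sum_{l\ne j}\frac{s_j\cdot s_l}{\delta_j-\delta_l},\qquad
K=\sum_j s_j\cdot e_3+\frac{p^2+q^2}{2}.
$$

The integral map is $F=(H_1,\dots,H_N,K):M\to\mathbb R^n$. The function $K$ generates the circle action that rotates $b$ and all the $s_j$ about $e_3$.

Let $P=\prod_j(\lambda-\delta_j)$. The *spectral polynomial* of $c\in\mathbb R^n$ is

$$
Q_c(\lambda)=P^2\Big[(\lambda-\omega)^2+4g^2c_n+\sum_{j=1}^N\Big(\frac{4g^2c_j}{\lambda-\delta_j}+\frac{4g^4}{(\lambda-\delta_j)^2}\Big)\Big].
$$

It is monic of degree $2n$. Up to a constant factor and the substitution $\lambda\mapsto2\lambda$, it is the polynomial $Q_{2N+2}$ of [1].

### 1.2 Previous results

For $N=2$ and one choice of parameters, the main theorem of [1] gives a point where the $S^1$-reduced integral map is topologically equivalent to

$$(x,y,\kappa)\mapsto(y^2+x^3+\kappa x,\ \kappa),\qquad x,y\in\mathbb C,\ \kappa\in\mathbb R.$$

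The fibre through that point is $S^2\times S^1$. Its Hamiltonian monodromy is computed numerically in [1] and matched with the Picard–Lefschetz monodromy of this model. That paper ends with the following conjecture, known there for $N=1,2$.

> **Conjecture [1].** For each $N$ there are parameters for which the spectral polynomial has two complex conjugate roots of multiplicity $N+1$, and for these parameters the integral map has an $A_N$ singularity.

The results I know for general $N$ concern nondegenerate singularities. Babelon and Douçot computed the quadratic normal forms at the equilibria [2]. They also computed the monodromy near equilibria of pure focus-focus type, whose fibres are products of pinched tori [3]. Izosimov [4] proved, for polynomial matrix systems, that nodal spectral curves give nondegenerate singularities. He posed the problem of describing the singularities that correspond to non-nodal curves. I know of no earlier proof of the conjecture for any $N\ge3$.

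### 1.3 New results

Let $\mathcal P_n$ be the set of monic complex polynomials of degree $n$ with all roots in the open upper half-plane $\mathbb C_+$. Write $\bar f$ for coefficientwise conjugation. The map $f\mapsto f\bar f$ is a real-analytic diffeomorphism from $\mathcal P_n$ onto the monic polynomials of degree $2n$ that are positive on $\mathbb R$. By Lemma 6 below, $c$ is interior to $F(M)$ exactly when $Q_c=f_c\bar f_c$ for some $f_c\in\mathcal P_n$.

**Theorem 1 (realisation).** For every $N\ge1$ and every $f\in\mathcal P_n$, there are parameters $\delta_1<\dots<\delta_N$, $\omega$, $g>0$ and a value $c\in F(M)$ with $Q_c=f\bar f$.

Call $c_*$ an *$A_N$ value* if $f_{c_*}=(\lambda-z)^n$ for some $z\in\mathbb C_+$. Theorem 1 shows that such values exist for every $N$.

Two maps are *topologically* (or *analytically*) *equivalent* if they correspond under homeomorphisms (or real-analytic diffeomorphisms) of source and target. As in [1], equivalences are not required to be symplectic.

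For $m\ge1$ and $0\le2d\le m$, let $W_{m,d}$ be the affine space of triples $(u,v,w)$ in $\mathbb C[x]$ with $u$ monic of degree $d$, $\deg v<d$, and $w$ monic of degree $m-d$. Its origin is $o=(x^d,0,x^{m-d})$. Define

$$\mu_{m,d}(u,v,w)=v^2+uw .$$

Put $k=\lfloor n/2\rfloor$ and

$$S_0=\{x^n+\kappa x^k+a_{k-1}x^{k-1}+\dots+a_0\}\cong\mathbb R^n .$$

Here $a_j\in\mathbb C$, while $\kappa\in\mathbb R$ if $n$ is odd and $\kappa=0$ if $n$ is even.

**Theorem 2 (the $A_N$ singularity).** Let $c_*$ be an $A_N$ value, for any choice of parameters.

(a) The germ of $F$ along the whole fibre $F^{-1}(c_*)$ depends only on $N$, up to $S^1$-equivariant topological equivalence. The germ of the bifurcation diagram at $c_*$ is homeomorphic to the germ of the discriminant in $S_0$.

(b) The coranks of $F$ on this fibre are exactly $0,2,\dots,2k$. At a point of corank $2d$, the germ of $F$ is topologically equivalent to the germ at $(o,0)$ of

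$$\mu_{n,d}^{-1}(S_0)\times\mathbb R^{n-2d}\to S_0,\qquad (u,v,w,t)\mapsto v^2+uw.$$

(c) In particular, at every point of corank $2$ it is topologically equivalent to

$$(x,y,a_1,\dots,a_{k-1},\kappa,t)\mapsto\Big(y^2+x^{N+1}+\kappa x^k+\sum_{j=1}^{k-1}a_jx^j,\ a_1,\dots,a_{k-1},\ \kappa\Big),$$

where $x,y\in\mathbb C$ and $t\in\mathbb R^{N-1}$.

At points not fixed by $S^1$, the induced map on $M/S^1$ has the same normal forms with one variable $t$ fewer.

Theorems 1 and 2 prove the conjecture. The reduced form of (c) for $N=2$ is the main theorem of [1]. The deeper points in (b), with $d\ge2$, first appear when $N=3$.

The remaining theorems hold for all parameters.

**Theorem 3 (analytic normal forms).** Let $c^0$ be an interior value with $f_{c^0}=\prod_{j=1}^r(\lambda-z_j)^{m_j}$, where the $z_j$ are distinct. For $c$ near $c^0$, write $f_c(\lambda)=\prod_j f_{j,c}(\lambda-z_j)$ with $f_{j,c}$ monic and close to $x^{m_j}$.

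Each point of $F^{-1}(c^0)$ has a type $(d_1,\dots,d_r)$ with $0\le2d_j\le m_j$, and all such types occur. At a point of this type, $F$ has corank $2\sum d_j$ and is analytically equivalent to the projection to $c$ of

$$\big\{(c,(u_j,v_j,w_j)_j)\in\mathbb R^n\times\textstyle\prod_jW_{m_j,d_j}:\ v_j^2+u_jw_j=f_{j,c}\ \text{for all } j\big\}\times\mathbb R^{n-2\sum d_j}.$$

Moreover, for $1\le\ell\le(N+1)/2$ there is a nonempty open set of parameters for which $F$ has a germ analytically equivalent to the complex miniversal unfolding of $A_\ell$, up to trivial variables and parameters.

For example, with three spins the $A_2$ singularity needs no fine tuning.

To describe the fibres, let $\mathbb H[\lambda]$ be the ring of quaternionic polynomials in a central variable, with conjugation $G\mapsto G^*$. Identify $\mathbb R^3$ with the imaginary quaternions. Put $\Delta=\lambda^2+1$ and

$$X_\ell=\{G\in\mathbb H[\lambda]\text{ monic}:\ GG^*=\Delta^\ell\}.$$

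**Theorem 4 (all fibres).** Let $c\in F(M)$, and let $m_1,\dots,m_r$ be the multiplicities of the roots of $Q_c$ in $\mathbb C_+$. Then $F^{-1}(c)$ is homeomorphic to $Z_{m_1}\times\dots\times Z_{m_r}$, where

$$Z_{2\ell+1}\cong X_\ell\times S^1,\qquad Z_{2\ell}\cong X_\ell/\!\sim .$$

Here $G\sim G'$ means that $G'=G\big(\frac{\lambda-e_3}{\lambda+e_3}\big)^j$ for some $j\in\mathbb Z$. The space $X_\ell$ is homeomorphic to the projective variety of submodules of colength $\ell$ in $\mathbb C[[x]]^2$. All nonempty fibres are connected.

We will see that $X_1=S^2$, and that $X_2$ is $S^2\times S^2$ with the antidiagonal collapsed to a point. So $Z_1$ is a circle, $Z_2$ is a pinched torus, and $Z_3\cong S^2\times S^1$. The $A_N$ fibre is $Z_{N+1}$.

The *integral Burau representation* of $B_n$ acts on the lattice with basis $\gamma_1,\dots,\gamma_n$ by

$$\sigma_j:\quad\gamma_j\mapsto2\gamma_j-\gamma_{j+1},\qquad\gamma_{j+1}\mapsto\gamma_j,\qquad\gamma_l\mapsto\gamma_l\quad(l\ne j,j+1).\tag{1}$$

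**Theorem 5 (monodromy).**

(a) Along a loop of regular values in $F(M)$, the monodromy on $H^1(F^{-1}(c);\mathbb Z)$ is the integral Burau image of the braid traced by the roots of $f_c$.

(b) Loops in any neighbourhood of an $A_N$ value realise every braid. Hence the local and global monodromy groups both equal the full integral Burau image of $B_{N+1}$. The global statement persists under small changes of the parameters.

This image is known to be large [5; 6, §3]. For even $N\ge4$ it has finite index in $\mathrm{Sp}_N(\mathbb Z)$, after a trivial summand is removed. For odd $N\ge5$ it has finite index in the stabiliser of a primitive vector in $\mathrm{Sp}_{N+1}(\mathbb Z)$.

**Credit for methods.** The Lax vector is classical; see [2]. The triples $(u,v,w)$ are the Jacobi–Mumford coordinates [7]. Section 4 adapts the method of weighted homogeneous vector fields for topological triviality; see [8]. Section 5 uses the quaternionic form of Pythagorean quadruples [9] and the loop group model of the affine Grassmannian [10]. Earlier computations of Hamiltonian monodromy from spectral curves include [11, 12].

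## 2. Sums of three squares, and the proof of Theorem 1

Let $E_n\cong\mathbb R^{3n}$ be the space of $\mathbb R^3$-valued polynomials $L=e_3\lambda^n+(\text{lower terms})$. The dot product is extended complex bilinearly. The circle acts on $E_n$ by rotations about $e_3$.

Embed $M$ equivariantly in $E_n$ by

$$L=P\Big[(\lambda-\omega)e_3+b+2g^2\sum_j\frac{s_j}{\lambda-\delta_j}\Big].$$

Expansion in partial fractions gives $L\cdot L=Q_c$, where $c$ is the value of $F$ at this point.

The map $c\mapsto Q_c$ is an affine isomorphism onto the space $\mathcal A$ of real monic polynomials $Q$ of degree $2n$ satisfying

$$Q(\delta_j)=4g^4P'(\delta_j)^2\quad(1\le j\le N),\qquad[\lambda^{2n-1}]Q=-2\Big(\omega+\sum_j\delta_j\Big).\tag{2}$$

The direction space of $\mathcal A$ is $\{PR:R\in\mathbb R[\lambda],\ \deg R<n\}$.

**Lemma 6.**

(a) $M=\{L\in E_n:L\cdot L\in\mathcal A\}$.

(b) Let $D$ be the monic greatest common divisor of the components of $L\in E_n$. The differential of $L\mapsto L\cdot L$ has as its image the real multiples of $D$ of degree less than $2n$. If $L\in M$, the corank of $F$ at $L$ is $\deg D$.

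(c) $F(M)=\{c:Q_c\ge0\text{ on }\mathbb R\}$, and its interior is $\{c:Q_c>0\text{ on }\mathbb R\}$. A value in $F(M)$ is critical exactly when $Q_c$ has a multiple root.

*Proof.* (a) Every $L\in E_n$ can be written uniquely as $L/P=\lambda e_3+r_0+\sum r_j/(\lambda-\delta_j)$ with $r_j\in\mathbb R^3$. For $Q=L\cdot L$, the equations (2) say that $|r_j|^2=4g^4$ for $j\ge1$ and $r_0\cdot e_3=-\omega$. These equations define $M$. They have independent differentials along $M$, so $L\mapsto L\cdot L$ is transverse to $\mathcal A$.

(b) The differential is $Y\mapsto2L\cdot Y$, where $\deg Y<n$. Suppose $D\mid R$ and $\deg R<2n$. By Bézout, $R=L\cdot Y$ for some polynomial vector $Y$. Reduce $Y_1$ and $Y_2$ modulo the monic polynomial $L_3$, and absorb the change into $Y_3$. Then $\deg(L_3Y_3)<2n$, so $\deg Y_3<n$. This identifies the image. By transversality, $F$ has the same corank.

(c) A monic $Q\ge0$ equals $f\bar f$ for some monic complex $f$. Then $L=(\operatorname{Im}f,0,\operatorname{Re}f)$ satisfies $L\cdot L=Q$. This gives $F(M)$. Strict positivity is an open condition on monic polynomials. If $Q_c$ has a real zero, that zero is not a $\delta_j$, by (2). So $Q_c-\varepsilon P^2\in\mathcal A$ takes negative values for every $\varepsilon>0$, and $c$ is not interior.

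Finally, $D^2$ divides $L\cdot L$. Conversely, if $Q\ge0$ has a multiple root, then $Q=D^2Q_1$ with $D$ real, monic and nonconstant, and $Q_1\ge0$. Write $Q_1=L'\cdot L'$. Then $DL'$ is a critical point. ∎

The map $L\mapsto L\cdot L$ is proper, because it bounds the values of $L$ at $n$ real points. Let $E_n^+$ be the open set where $L\cdot L>0$ on $\mathbb R$. Define the proper real-analytic map

$$\pi:E_n^+\to\mathcal P_n,\qquad L\cdot L=\pi(L)\,\overline{\pi(L)} .$$

It does not depend on the parameters. Over the interior of its image, $F$ is the restriction of $\pi$ over the $n$-dimensional real submanifold

$$S=\{f\in\mathcal P_n:f\bar f\in\mathcal A\}.$$

We define $Z_m=\{L\in E_m:L\cdot L=\Delta^m\}$.

**Proof of Theorem 1.** We use the Hobby–Rice theorem [13]: for any $N$ integrable real functions on an interval, there is a step function with values $\pm1$ and at most $N$ jumps that is orthogonal to all of them. By a change of variable, the interval may be $\mathbb R$.

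Let $Q=f\bar f$, and let $\psi_m=\lambda^m/\sqrt Q$ for $0\le m\le N-2$. These functions vanish at $\pm\infty$ and have integrable derivatives. Apply the theorem to

$$\psi_0',\ \dots,\ \psi_{N-2}',\ (1+\lambda^2)^{-1}.$$

Let $\delta_1<\dots<\delta_r$ be the jumps. Then $r\le N$, and $r\ge1$ because the last function is positive. Orthogonality to the $\psi_m'$ gives

$$\sum_{j=1}^r\frac{(-1)^j}{\sqrt{Q(\delta_j)}}\,\delta_j^m=0\qquad(0\le m\le N-2).$$

If $r\le N-1$, this contradicts the invertibility of a Vandermonde matrix. Hence $r=N$.

The kernel of the $(N-1)\times N$ matrix $(\delta_j^m)$ is spanned by $(1/P'(\delta_j))_j$. Therefore $Q(\delta_j)/P'(\delta_j)^2$ is a positive number independent of $j$. Call it $4g^4$, and define $\omega$ by the last equation in (2). Then $Q\in\mathcal A$, and Lemma 6(c) shows that the corresponding value is attained. ∎

**Example.** For $N=3$ and $Q=(\lambda^2+1)^4$, the equations (2) hold with $\delta=(-t,0,t)$, $t^2=\sqrt2-1$, $2g^2=\sqrt2+1$ and $\omega=0$. Translating $\lambda$ shifts $\omega$ and all the $\delta_j$ equally. So $A_N$ values also occur with all frequencies positive.

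## 3. Local normal forms

We repeatedly use real Hermite interpolation. For distinct $z_j\in\mathbb C_+$ and integers $k_j\ge0$, reduction gives an isomorphism

$$\mathbb R[\lambda]_{<2\sum k_j}\ \cong\ \bigoplus_j\mathbb C[\lambda]/(\lambda-z_j)^{k_j}.\tag{3}$$

### 3.1 A Weierstrass construction

Using the Pauli matrices, regard $L\in\mathbb C^3$ as a traceless matrix:

$$L=\begin{pmatrix}V&U\\W&-V\end{pmatrix},\qquad L\cdot L=V^2+UW .$$

Consider a real-analytic family of holomorphic germs $L(x)$ at $x=0$. Suppose that at the base parameter $L$ vanishes to order $d$ and $L\cdot L$ vanishes to order $m\ge1$. Then $2d\le m$.

The first nonzero Taylor coefficient of $L$ is not a scalar matrix. After a constant change of basis, we may therefore assume that $U$ has order exactly $d$. Weierstrass preparation and division give, analytically in the parameters,

$$L\cdot L=h^2f,\qquad U=\alpha u,\qquad V/h=v+\beta u .$$

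Here $h$ and $\alpha$ are units, $f$ and $u$ are the Weierstrass polynomials of degrees $m$ and $d$, and $\deg v<d$. Put

$$w=2\beta v+\beta^2u+\alpha W/h^2 .$$

Then $f=v^2+uw$. Thus $(f-v^2)/u$ is holomorphic at all roots of $u$, so $w$ is a monic polynomial of degree $m-d$.

We obtain an analytic map $\Theta=(u,v,w)$ from the parameter space to $W_{m,d}$. It sends the base parameter to $o$, and $\mu_{m,d}\circ\Theta=f$. Differentiating at the base parameter, where $U$, $V$, $W$ are divisible by $x^d$ and $v=0$, gives

$$\dot u\equiv\frac{\dot U}{\alpha},\qquad\dot v\equiv\frac{\dot V}{h}-\beta\dot u,\qquad\dot w\equiv2\beta\dot v+\beta^2\dot u+\frac{\alpha\dot W}{h^2}\pmod{x^d}.\tag{4}$$

**Proposition 7.** Let $L\in E_n^+$ with $\pi(L)=\prod(\lambda-z_j)^{m_j}$, and let $d_j$ be the order of vanishing of $L$ at $z_j$. Apply the construction at each $z_j$, with parameter space $E_n$. Then

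$$\Theta=(\Theta_j)_j:(E_n,L)\to\prod_jW_{m_j,d_j}$$

is a submersion. Consequently, in analytic coordinates near $L$, the map $\pi$ is $\prod_j\mu_{m_j,d_j}$ on $\prod_jW_{m_j,d_j}\times\mathbb R^{n-2\sum d_j}$. The target coordinates are the local factors of $\pi$ at the $z_j$.

*Proof.* Let $Y$ be a tangent vector, so $\deg Y<n$. Since $2\sum d_j\le n$, (3) lets us prescribe $Y$ modulo every $(\lambda-z_j)^{d_j}$. The system (4) is triangular with unit diagonal entries. So we can prescribe all the $\dot u_j$, all the $\dot v_j$, and all the $\dot w_j$ modulo $x^{d_j}$.

It remains to obtain arbitrary $\dot w_j$ divisible by $x^{d_j}$, with all $\dot u_j=\dot v_j=0$. Write $L=DL^0$, where

$$D=\prod_j\big((\lambda-z_j)(\lambda-\bar z_j)\big)^{d_j}.$$

The vector $L^0$ has coprime components and degree $n_0=\sum(m_j-2d_j)$. Take $Y=DY^0$ with $\deg Y^0<n_0$. By (4), $\dot u_j=\dot v_j=0$. Differentiating $L\cdot L=h_j^2f_j$ gives

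$$x^{d_j}\dot w_j=\dot f_j\equiv2h_j^{-2}D^2\,(L^0\cdot Y^0)\pmod{x^{m_j}},\qquad x=\lambda-z_j .$$

By Lemma 6(b), $L^0\cdot Y^0$ is an arbitrary real polynomial of degree less than $2n_0$. By (3), its residues modulo the $(\lambda-z_j)^{m_j-2d_j}$ are arbitrary. Since $D^2$ has order $2d_j$ at $z_j$, we obtain all the required $\dot w_j$.

Thus $\Theta$ is a submersion. Its fibres have dimension $3n-2\sum(m_j+d_j)=n-2\sum d_j$. ∎

**Proof of Theorem 3.** Define the type of $L$ to be $(d_j)_j$. Restricting Proposition 7 over $S$ gives the normal form, and Lemma 6(b) gives the corank.

To realise a given type, put $f^0=\prod(\lambda-z_j)^{m_j-2d_j}$ and take $L=D\,(\operatorname{Im}f^0,0,\operatorname{Re}f^0)$. The polynomials $\operatorname{Im}f^0$ and $\operatorname{Re}f^0$ are coprime because $f^0$ and $\bar f^0$ are.

For the last assertion, use Theorem 1 to obtain a value with $m_1=\ell+1$ and all other roots simple. Translate $x$, depending on $c$, to write $f_{1,c}$ as $x^{\ell+1}+\sum_{j<\ell}a_j(c)x^j$. A variation $\dot Q=PR$ gives

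$$\sum_{j<\ell}\dot a_jx^j\equiv(\text{a fixed unit})\cdot R\pmod{x^\ell}.$$

Since $2\ell\le n$, (3) shows that $c\mapsto(a_j(c))_j\in\mathbb C^\ell$ is a submersion. By the implicit function theorem, it has a zero at which it is a submersion for all nearby parameters.

Use the $a_j$ as part of a coordinate system on the target. At a point with $d_1=1$, write $u=x-X$ and $v=iY$. The equation $v^2+uw=f_{1,c}$ has a solution $w$, necessarily unique, exactly when

$$-a_0=Y^2+X^{\ell+1}+\sum_{j=1}^{\ell-1}a_jX^j .$$

This is the miniversal unfolding of $A_\ell$. ∎

### 3.2 Moving the roots

For a complex polynomial $\chi$, define a vector field on the monic polynomials of a given degree by

$$\eta_\chi(f)=\chi f'\bmod f=f\sum_j\frac{m_j\,\chi(z_j)}{\lambda-z_j},\qquad f=\prod_j(\lambda-z_j)^{m_j}.$$

Its flow moves each root $z$ with velocity $-\chi(z)$. It therefore preserves multiplicities, and it is compatible with the splitting of $f$ into local factors.

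A *lift* of a vector field through a map is a vector field on the source that the differential sends to it. Lifts can be glued by partitions of unity.

**Lemma 8.** The field $\eta_\chi$ has a polynomial lift through $\mu_{m,d}$, and a smooth $S^1$-invariant lift through $\pi$. Fibres of $\pi$ over polynomials with the same root multiplicities are homeomorphic.

*Proof.* For $f=v^2+uw$, write $\chi f'=\eta_\chi(f)+2Rf$. Set

$$\dot u=\chi u'\bmod u,\qquad\dot v=(\chi v'-Rv)\bmod u .$$

Modulo $u$,

$$\eta_\chi(f)\equiv\chi(2vv'+u'w)-2Rv^2\equiv2v\dot v+w\dot u .$$

So $\dot w=(\eta_\chi(f)-2v\dot v-w\dot u)/u$ is a polynomial of degree less than $m-d$, and $(\dot u,\dot v,\dot w)$ is a lift through $\mu_{m,d}$.

Proposition 7 now gives local lifts through $\pi$. Glue them and average over $S^1$.

Two polynomials with the same multiplicities are joined by a smooth motion of their distinct roots in $\mathbb C_+$. By interpolation, this path is an integral curve of a time-dependent field $\eta_{\chi_t}$ with $\deg\chi_t<n$. Lift this field, using fixed lifts for a real basis of such polynomials $\chi$. Since $\pi$ is proper, the lifted flow exists along the whole path and identifies the two fibres. ∎

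## 4. Proof of Theorem 2

A real affine change of $\lambda$, with a rescaling of $L$, only changes the parameters of the system. So we may assume $z=i$.

Put $x=\lambda-i$. Identify $x^n+\sum_{j<n}a_jx^j$ with $a\in\mathbb C^n$, so that $\pi^{-1}(0)=Z_n$. We will deform $S_0$ into $S$ and lift the deformation to $E_n$.

Scaling the roots by $t>0$ gives the action $t\cdot a=(t^{n-j}a_j)_j$. Fix a function $\rho$, smooth and positive on $\mathbb C^n\setminus0$, with $\rho(t\cdot a)=t\rho(a)$. Let $\xi_1,\dots,\xi_{2n}$ be the fields

$$\rho^{1-j}\eta_{x^j},\qquad\rho^{1-j}\eta_{ix^j}\qquad(0\le j<n)$$

on $\mathbb C^n\setminus0$. They are invariant under scaling.

### Step 1: bounded lifts

**Lemma 9.** Each $\xi_\nu$ has a smooth, bounded, $S^1$-invariant lift through $\pi$ over a punctured neighbourhood of $0$.

*Proof.* The fibre $Z_n$ is compact and $\pi$ is proper. By gluing and averaging, it suffices to find a bounded lift, defined off $Z_n$, near each $L\in Z_n$.

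We use induction on the order $d$ of $L$ at $i$. By Proposition 7, the assertion at $L$ is equivalent to the same assertion for $\mu=\mu_{n,d}$ at $o$.

Let $t>0$ act on $W_{n,d}$ by

$$(u,v,w)\mapsto\big(t^du(x/t),\ t^{n/2}v(x/t),\ t^{n-d}w(x/t)\big).$$

This action is diagonal in the coefficients, with positive weights, and $\mu$ is equivariant. Let $\Omega$ be a small Euclidean sphere about $o$. We claim that $\xi_\nu$ has a bounded lift near each point of $\Omega$.

At points outside $\mu^{-1}(0)$, this follows from Lemma 8.

At a point of $\mu^{-1}(0)$ other than $o$, we have $v\ne0$, because $v=0$ and $uw=x^n$ force $(u,v,w)=o$. In particular, there are no such points when $d=0$. The image of $d\mu$ contains $v$ and all multiples of $u$ of degree less than $n$. So its complex codimension is less than $d$. By Proposition 7 and Lemma 6(b), a point of $\Omega\cap\mu^{-1}(0)$ thus corresponds to a point of $Z_n$ of order less than $d$. The induction hypothesis proves the claim there.

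Glue finitely many of these lifts, restrict the result to $\Omega\setminus\mu^{-1}(0)$, and extend it inwards by the action. The extension is smooth off $\mu^{-1}(0)$. It is a lift because $\xi_\nu$ is invariant. It is bounded because each $t\le1$ acts as a linear contraction. ∎

### Step 2: $S$ is a higher-weight perturbation of $S_0$

Let $p_0$ and $p_\perp$ be the orthogonal projections of $\mathbb C^n$ onto $S_0$ and its real orthogonal complement $S_0^\perp$. Both commute with scaling.

Differentiating $f\bar f\in\mathcal A$ at $f=x^n$ shows that

$$T_0S=\{PR/\bar f\bmod x^n:\ R\in\mathbb R[\lambda],\ \deg R<n\}.$$

Here $P/\bar f$ is a unit at $x=0$. By (3), $T_0S$ projects onto the coordinates $(a_0,\dots,a_{k-1})$.

If $n=2k$, this projection is an isomorphism. If $n=2k+1$, its kernel is spanned by the vector given by $R=\Delta^k$, which has $a_k\ne0$. In that case, rotate the roots about $x=0$ to make this $a_k$ real. The rotation is a flow of $\eta_{ix}$, so by Lemma 8 it lifts to an equivariant diffeomorphism near $Z_n$. This diffeomorphism preserves the corank of $\pi$. We may therefore replace $S$ by its rotated image.

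Near $0$, the manifold $S$ is now the graph of an analytic map $\varphi:S_0\to S_0^\perp$ with $\varphi(0)=0$. Put $\varphi_t(s)=t^{-1}\cdot\varphi(t\cdot s)$. Then

$$\varphi_t=O(t)\quad\text{in }C^1\text{ on bounded sets, as }t\to0.\tag{5}$$

Indeed, every coordinate of $S_0$ has weight at least $k+1$. Every coordinate of $S_0^\perp$ has weight at most $k$, except for $\operatorname{Im}a_k$ when $n$ is odd, which has weight $k+1$. By our rotation, that component of $\varphi$ has no linear term in $\kappa$. All its terms therefore have weight at least $k+2$.

### Step 3: transversality

At every $f\in S_0\setminus0$, the vectors $p_\perp\xi_\nu(f)$ span $S_0^\perp$.

To see this, note that the $\xi_\nu(f)$ span the ideal generated by $f'$ in $\mathbb C[x]/(f)$. This ideal consists of the multiples of $G=\gcd(f,f')$. The polynomial $G$ divides

$$nf-xf'=\sum_{j\le k}(n-j)a_jx^j,$$

which is nonzero. Hence $\deg G\le k$. So the multiples of $G$, together with the subspace $\mathbb C[x]_{<k}$ tangent to $S_0$, span $\mathbb C[x]_{<n}$.

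### Step 4: the isotopy

Consider

$$\mathcal S=\{(a,\tau):\ 0\le\tau\le1,\ \ 0<\rho(a)<\rho_0,\ \ p_\perp a=\tau\varphi(p_0a)\}.$$

We seek real functions $\theta_\nu$ such that $\partial_\tau+\sum\theta_\nu\xi_\nu$ is tangent to $\mathcal S$. Write $t=\rho(a)$ and $a=t\cdot\hat a$. By scale invariance, the tangency condition is

$$\big(p_\perp-\tau\,d\varphi_t(p_0\hat a)\,p_0\big)\sum_\nu\theta_\nu\,\xi_\nu(\hat a)=\varphi_t(p_0\hat a).\tag{6}$$

By (5), as $t\to0$ the point $\hat a$ approaches the compact set $S_0\cap\{\rho=1\}$ uniformly, and the operator in parentheses tends to $p_\perp$. By Step 3, for small $\rho_0$ the left side of (6) is a surjective linear function of $\theta$, with a uniformly bounded right inverse. The solution of least norm is smooth and satisfies $\theta_\nu=O(\rho)$.

Along the resulting flow, $|d\rho/d\tau|\le C\rho^2$. Trajectories starting near $0$ therefore exist for all $\tau\in[0,1]$, in both directions, and $\rho$ changes by at most a factor $2$. The time-one map is a diffeomorphism between punctured neighbourhoods of $0$ in $S_0$ and in $S$. The flow preserves root multiplicities.

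The preimage of $\mathcal S$ under $\pi\times\mathrm{id}$ is a manifold. This holds because the $\xi_\nu$ lie in the image of $d\pi$ and the left side of (6) is surjective. On this manifold take the field $\partial_\tau+\sum\theta_\nu\tilde\xi_\nu$, where $\tilde\xi_\nu$ are the lifts from Lemma 9.

Its flow exists for $\tau\in[0,1]$ because $\pi$ is proper. The flow is equivariant, and it moves each point $L$ by a distance $O(\rho(\pi(L)))$. The same estimate holds for the inverse flow. Hence the time-one map extends, by the identity on $Z_n$, to a homeomorphism.

So the germ of $F$ along its fibre is equivalent to the germ of $\pi^{-1}(S_0)\to S_0$ along $Z_n$. This model depends only on $N$. Together with Lemma 6(c), this proves (a).

### Step 5: the local forms

Theorem 3 gives the list of coranks. Restricting Proposition 7 over $S_0$ gives the normal form in (b).

For $d=1$, put $u=x-X$ and $v=iY$. A polynomial $f\in S_0$ equals $v^2+uw$, for a unique $w$, exactly when $f(X)=-Y^2$. Solving this equation for $-a_0$ gives (c).

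Finally, suppose $L\in Z_n$ is not fixed by $S^1$. Then its orbit is free. The orbit stays in $Z_n$ and has constant corank. By the corank computation in Lemma 9, it lies locally in $\{o\}\times\mathbb R^{n-2d}$. The product of $W_{n,d}$ with a hyperplane of $\mathbb R^{n-2d}$ transverse to the orbit is then a local slice for the action. Restricting to this slice gives the reduced normal forms. ∎

## 5. Proof of Theorem 4

### 5.1 The product decomposition

If $L\cdot L$ vanishes at a real point, so does $L$. Dividing out these real linear factors identifies $F^{-1}(c)$ with a fibre of $\pi$, possibly of lower degree. So we may assume $\sum m_j=n$. By Lemma 8, it suffices to treat

$$f_\varepsilon=\prod_{j=1}^r(\lambda-j-i\varepsilon)^{m_j}$$

for one small $\varepsilon>0$.

Let $B=\prod_j(\lambda-j)^{m_j}$. Introduce coordinates $y_{jl}\in\mathbb R^3$ on $E_n$ by

$$\frac LB=e_3+\sum_{j=1}^r\sum_{l=1}^{m_j}\frac{\varepsilon^l\,y_{jl}}{(\lambda-j)^l}.\tag{7}$$

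Put $L_j(t)=t^{m_j}(L/B)(j+\varepsilon t)$. Explicitly,

$$L_j(t)=t^{m_j}e_3+\sum_ly_{jl}\,t^{m_j-l}+t^{m_j}\sum_{j'\ne j}\sum_l\frac{\varepsilon^l\,y_{j'l}}{(j-j'+\varepsilon t)^l}.$$

This is analytic for $|t|<2$ and $|\varepsilon|<1/4$, including $\varepsilon=0$.

Let $\mathcal Z_\varepsilon$ be the set of $y$ such that each $L_j\cdot L_j$ vanishes to order at least $m_j$ at $t=i$. Counting degrees gives

$$\mathcal Z_\varepsilon\cong\pi^{-1}(f_\varepsilon)\quad(\varepsilon>0),\qquad\mathcal Z_0=\prod_jZ_{m_j}.$$

For small $\varepsilon_0$, the set $\mathcal Z=\{(y,\varepsilon):0\le\varepsilon\le\varepsilon_0,\ y\in\mathcal Z_\varepsilon\}$ is compact. It is clearly closed. On it, for $t\in[-1,1]$,

$$|L_j(t)|^2=(1+t^2)^{m_j}\prod_{j'\ne j}\Big(1+\frac{\varepsilon^2}{(j-j'+\varepsilon t)^2}\Big)^{m_{j'}}$$

is uniformly bounded. The linear map $y\mapsto(L_j-t^{m_j}e_3)_j$, with values in continuous functions on $[-1,1]$, is injective at $\varepsilon=0$ and continuous in $\varepsilon$. It is therefore uniformly bounded below for small $\varepsilon$. Hence $y$ is bounded on $\mathcal Z$.

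Near a point of $\mathcal Z_0\times\{0\}$, apply §3.1 to each $L_j$ at $t=i$, with parameters $(y,\varepsilon)$. At $\varepsilon=0$, the resulting map $\Theta$ is a product of the submersions of Proposition 7 for the spaces $E_{m_j}$. So $(\Theta,\varepsilon)$ is a submersion.

Locally, then, there is a vector field with $\varepsilon$-component $1$ that preserves $\Theta$. In particular it preserves the Weierstrass polynomials of the $L_j\cdot L_j$, which do not depend on any choices. Glue these fields on a neighbourhood of $\mathcal Z_0\times\{0\}$. By compactness, this neighbourhood contains $\mathcal Z$ once $\varepsilon_0$ is small enough. The flow gives a homeomorphism

$$\mathcal Z_0\times[0,\varepsilon_0]\cong\mathcal Z\tag{8}$$

over $[0,\varepsilon_0]$. This proves the product decomposition.

### 5.2 The factors

We use $\mathbb H\otimes\mathbb C\cong M_2(\mathbb C)$. Under this isomorphism the norm is the determinant, and imaginary quaternions are traceless. Put $x=\lambda-i$ and $\mathcal O=\mathbb C[[x]]$. A quaternionic polynomial is divisible by $\Delta^j$ exactly when its matrix is divisible by $x^j$.

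A unit imaginary quaternion $h\in S^2$ has orthogonal eigenlines, with eigenvalues $i$ and $-i$. Every line in $\mathbb C^2$ is the $(-i)$-eigenline of exactly one such $h$. In an eigenbasis,

$$\lambda-h=\operatorname{diag}(x,\,x+2i),\qquad\lambda+h=\operatorname{diag}(x+2i,\,x).\tag{9}$$

**The space $X_\ell$.** It is compact, since $|G|^2=\Delta^\ell$ on $\mathbb R$. The map $G\mapsto G\mathcal O^2$ sends it continuously to the variety of submodules of colength $\ell$, viewed in the Grassmannian of $(\mathcal O/x^\ell)^2$.

If $G\mathcal O^2=G'\mathcal O^2$, then $G^{-1}G'$ is regular at $i$, and hence also at $-i$. It has no other poles and equals $1$ at infinity. So $G=G'$.

By (9), the submodules of colength one are exactly the $(\lambda-h)\mathcal O^2$. Induction along a composition series shows that every submodule of colength $\ell$ has the form $(\lambda-h_1)\cdots(\lambda-h_\ell)\mathcal O^2$. So the map is a homeomorphism, and $X_\ell$ is a quotient of $(S^2)^\ell$. In particular, it is connected.

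A submodule of colength two has a unique composition series unless it is $x\mathcal O^2$. The exception corresponds to $h_2=-h_1$. This gives the description of $X_2$ in §1.3.

**Factorisation.** Write $m=2\ell+e$ with $e\in\{0,1\}$. We have $Z_0=\{e_3\}$ and $Z_1=\{\lambda e_3+y:y\perp e_3,\ |y|=1\}\cong S^1$. Consider

$$X_\ell\times Z_e\to Z_m,\qquad(G,L^0)\mapsto GL^0G^*.\tag{10}$$

We show that this map is onto. Let $L\in Z_m$ with $m\ge2$. Choose $h$ whose $(-i)$-eigenline is an eigenline of the first nonzero Taylor coefficient of $L$ at $x=0$. In the basis (9), write $L=\left(\begin{smallmatrix}V&U\\W&-V\end{smallmatrix}\right)$.

We claim that $x\mid V$ and $x^2\mid U$. If $L$ vanishes at $x=0$, this follows directly from the choice of $h$. Otherwise its value there is nonzero and nilpotent, so $U(0)=V(0)=0$ and $W(0)\ne0$. Then $x^2\mid V^2+UW$ gives $x^2\mid U$.

By (9), $(\lambda+h)L(\lambda-h)$ is divisible by $\Delta^2$. The quotient $L'$ lies in $Z_{m-2}$, and $L=(\lambda-h)L'(\lambda+h)$. Induction proves surjectivity.

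**The fibres of (10).** Suppose $GL^0G^*=G'L^1G'^*$ with $L^0,L^1\in Z_e$. Put $T=G^{-1}G'$, so that $L^0=TL^1T^{-1}$. Write $T=T_1/\Delta^j$, where $T_1\in\mathbb H[\lambda]$ is not divisible by $\Delta$. Then $T_1$ is monic of norm $\Delta^{2j}$. Its Smith form over $\mathcal O$ is $T_1=A\operatorname{diag}(1,x^{2j})A'$, with $A$ and $A'$ invertible.

Let $e=1$. The matrix $A^{-1}L^0A$ is regular and traceless, and its lower left entry is divisible by $x^{2j}$. If $j\ge1$, its determinant is minus a square modulo $x^2$. This is impossible, because $\det L^0=\Delta$ has a simple zero. So $T=1$. Thus (10) is a continuous bijection of compact Hausdorff spaces, and $Z_{2\ell+1}\cong X_\ell\times S^1$.

Let $e=0$. Then $T_1$ commutes with $e_3$, so its coefficients lie in $\mathbb R+\mathbb Re_3\cong\mathbb C$. Unique factorisation gives $T_1=(\lambda\mp e_3)^{2j}$. Hence $G\sim G'$. Conversely, $G\sim G'$ implies $Ge_3G^*=G'e_3G'^*$. So $Z_{2\ell}\cong X_\ell/\!\sim$.

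Each $Z_m$ is connected, and therefore so is every nonempty fibre. ∎

## 6. Proof of Theorem 5

### Part (a)

Let $\mathcal C\subset\mathcal P_n$ be the set of polynomials with simple roots, so $\pi_1(\mathcal C)=B_n$. Over $\mathcal C$, the map $\pi$ is a proper submersion. By §5.1, its fibres $T_f$ are $n$-tori. It suffices to compute the monodromy of this bundle.

Let $\Sigma_f$ be the double cover $\nu^2=f\bar f$ of the closed disc $\mathbb C_+\cup\mathbb R\cup\{\infty\}$. It is branched at the roots of $f$. Let $\infty_\pm$ be the points where $\nu/\lambda^n=\pm1$.

For $L\in T_f$, the traceless matrix $L(\lambda)$ of §3.1 never vanishes. So $\ker(L(\lambda)-\nu)$ is always a line. This defines a continuous map

$$\Phi:T_f\times\Sigma_f\to\mathbb{CP}^1 .$$

It sends $T_f\times\{\infty_\pm\}$ to the eigenlines $p_\pm$ of $e_3$, which we call the poles. Define a pairing

$$H_1(T_f)\otimes H_1(\Sigma_f,\{\infty_\pm\})\to H_2(\mathbb{CP}^1,\{p_\pm\})=\mathbb Z,\qquad\alpha\otimes\gamma\mapsto\Phi_*(\alpha\times\gamma).\tag{11}$$

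Since $\Phi$ depends continuously on $f$, the pairing is invariant under parallel transport. We claim that it is perfect. It is enough to check this at $f_\varepsilon=\prod_{j=1}^n(\lambda-j-i\varepsilon)$.

Let $\gamma_j$ be the preimage in $\Sigma_{f_\varepsilon}$ of the vertical ray from $j+i\varepsilon$ to $\infty$, oriented from $\infty_+$ to $\infty_-$. The disc deformation retracts onto the union of these rays. So the $\gamma_j$ form a basis of $H_1(\Sigma_{f_\varepsilon},\{\infty_\pm\})$.

Parametrise $\gamma_j$ by $s\in[-1,1]$, with $\lambda=j+i\varepsilon(1-s^2)^{-1/2}$. In the coordinates (7), with $y_l=y_{l1}$, the matrix and its eigenvalue along $\gamma_j$ are

$$\frac LB=e_3-i\sqrt{1-s^2}\,y_j+\sum_{l\ne j}\frac{\varepsilon y_l}{\lambda-l},\qquad\frac\nu B=s\prod_{l\ne j}\Big(1+\frac{\varepsilon^2}{(\lambda-l)^2}\Big)^{1/2}.$$

Since $|\lambda-l|\ge1$ for $l\ne j$, both expressions extend continuously to $\varepsilon=0$. The limiting matrix is nonzero. At $s=\pm1$, the eigenline is $p_\pm$ for every $\varepsilon$.

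By (8), we may therefore compute (11) at $\varepsilon=0$, where the torus is $Z_1^n=\{(y_1,\dots,y_n)\}$. There the eigenline along $\gamma_j$ depends only on $y_j$ and $s$. It traces a path from one pole to the other. Rotating $y_j$ once rotates this path once about the polar axis, which sweeps out $\mathbb{CP}^1$ with degree $\pm1$. So the matrix of (11) is diagonal with entries $\pm1$. This proves the claim.

Consequently

$$H^1(T_f;\mathbb Z)\cong H_1(\Sigma_f,\{\infty_\pm\};\mathbb Z)$$

as local systems on $\mathcal C$. The right side is the standard model of the integral Burau representation [6, §2.1].

Explicitly, let $g_j$ be the standard loop about the $j$-th root, based at $\infty$. It lifts to $\gamma_j$ from $\infty_+$ and to $-\gamma_j$ from $\infty_-$. The Artin action $g_j\mapsto g_jg_{j+1}g_j^{-1}$, $g_{j+1}\mapsto g_j$ therefore induces (1).

### Part (b)

The rotation and the isotopy in §4 preserve $\mathcal C$. So it suffices to realise all braids by arbitrarily small loops in $S_0\cap\mathcal C$. For $n=2$, the family $x^2+a_0$ does this.

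For $n\ge3$ and small $r>0$, the space $S_0$ contains the family

$$x^n-nr^{n-1}x+a_0,\qquad a_0\in\mathbb C .$$

At $a_0=0$, the roots are $0$ and the points $n^{1/(n-1)}r\zeta$ with $\zeta^{n-1}=1$. Multiple roots occur exactly at $a_0=(n-1)r^n\zeta$. At each such value there is one double root, and the other roots are simple.

For $0\le a_0<(n-1)r^n$, convexity shows that there are exactly two nonnegative real roots. They merge as $a_0\to(n-1)r^n$, and no other root meets the segment between them. Consider the loop that follows this interval, circles its endpoint and returns. Its braid is the half-twist along the segment from $0$ to $n^{1/(n-1)}r$.

By the symmetry $(x,a_0)\mapsto(\zeta x,\zeta a_0)$, we obtain the half-twists along all $n-1$ spokes from $0$ to the outer roots. These generate $B_n$. For $n=3$, the two spokes already form a simple chain through all the roots. For $n\ge4$, conjugating the half-twist on one spoke by the half-twist on an adjacent spoke, with the appropriate sign, gives the half-twist on the chord between their ends. One spoke and $n-2$ consecutive chords then form a simple chain through all the roots. The half-twists along such a chain are standard generators of $B_n$.

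The set of regular values in $F(M)$ is connected, so the global group does not depend on the base point. Indeed, the interior of $F(M)$ is convex by Lemma 6(c). Over it, every critical point has corank at least $2$. The critical values there thus form a semialgebraic set of codimension at least $2$.

Finally, the finitely many generating loops are compact. After a small change of parameters, they still consist of regular values in the image and trace the same braids. ∎
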